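\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}

\begin{document}

\title[Wave equations with unweighted data]{Quasilinear wave equations with unweighted data exterior to nontrapping obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that quadratic quasilinear wave systems with scalar principal part have global solutions outside any nontrapping obstacle in dimensions $n\ge6$, for data that are small only in an unweighted Sobolev space. In these dimensions this removes the localization hypotheses from theorems of Shibata and Tsutsumi, of Metcalfe, and of Metcalfe and Sogge. Both restrictions are necessary. Arbitrarily small data can blow up when $n=4,5$, and in every dimension $n\ge4$ if the principal part is merely diagonal.
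\end{abstract}

\maketitle

\section{Introduction}

Our aim is to decide when smallness of the data, with no localization, is enough for global existence of quadratic wave equations outside a nontrapping obstacle.

Fix a compact obstacle $\mathcal K\subset\R^n$ with smooth boundary, and let $\Omega$ be its complement. Nontrapping will mean that, for each $R$, the generalized rays of Melrose and Sj\"ostrand \cite{MSj} contained in $\{|x|\le R\}$ have bounded length. We study the system
\begin{equation}\label{main}
\begin{cases}
\Box u=\partial_t^2u-\Delta u=Q(u,u',u''),& (t,x)\in\R_+\times\Omega,\\
u(t,\cdot)|_{\partial\Omega}=0,\\
u(0,\cdot)=f,\quad \partial_tu(0,\cdot)=g,
\end{cases}
\end{equation}
for a real vector valued $u$, where $u'=(\partial_tu,\nabla u)$ and
\begin{equation}\label{Q}
Q=h^{\alpha j}(u,u')\partial_\alpha\partial_ju+F(u,u').
\end{equation}
We sum over $0\le\alpha\le n$ and $1\le j\le n$, with $\partial_0=\partial_t$. The $h^{\alpha j}$ are smooth \emph{scalar} functions vanishing at the origin, and $F$ is smooth and vanishes there to second order. No null condition is imposed. The compatibility conditions require the formal time derivatives $\partial_t^ku(0,\cdot)$ to vanish on $\partial\Omega$; see \cite{KSS1}. Below, $\partial^\gamma$ is a space-time derivative and $\la x\ra=(1+|x|^2)^{1/2}$.

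Our main result is the following.

\begin{theorem}\label{GE}
Let $n\ge6$, let $\mathcal K$ be nontrapping, and let $Q$ be as in \eqref{Q}. Let $s\ge s_0(n,\mathcal K)$ be an integer. Suppose that $f,g\in H^\infty(\Omega)$ satisfy all the compatibility conditions and that
\begin{equation}\label{small}
\|f\|_{H^{s+1}(\Omega)}+\|g\|_{H^s(\Omega)}\le\varepsilon
\end{equation}
with $\varepsilon$ sufficiently small. Then \eqref{main} has a unique global smooth solution, and
$$\sum_{|\gamma|\le s}\Bigl(\|\partial^\gamma u'\|_{L^\infty_tL^2_x}+\|\la x\ra^{-2/3}\partial^\gamma u'\|_{L^2_tL^2_x}\Bigr)+\|u\|_{L^2_tL^4_x}\le C\varepsilon .$$
As $t\to\infty$, $u$ is asymptotic in the energy norm to a solution of the linear Dirichlet problem.
\end{theorem}

The dimension cannot be lowered.

\begin{theorem}\label{five}
Let $n=4$ or $5$. There is a nonlinearity $Q(u',u'')$ of the form \eqref{Q} with the following property. For every obstacle, every $s$ and every $\varepsilon>0$, there are $f,g\in C_c^\infty(\Omega)$ satisfying \eqref{small} for which \eqref{main} has no global smooth solution.
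\end{theorem}

Nor can different components be allowed to have different metrics, however large the dimension.

\begin{theorem}\label{diag}
For every $n\ge4$, the conclusion of Theorem \ref{five} holds for the quadratic system
\begin{equation}\label{sysB}
\begin{gathered}
\Box v=\Box b=0,\qquad \Box y=|y'|^2+|z_1'|^2+|z_2'|^2,\\
\Box z_1=2\partial_1v\,\Delta z_1+2\partial_1b\,\partial_tz_2,\qquad
\Box z_2=-2\partial_1v\,\Delta z_2+2\partial_1b\,\partial_tz_1 .
\end{gathered}
\end{equation}
\end{theorem}

The last two theorems hold in Minkowski space too. There, by Klainerman's theorem \cite{K}, both systems have global solutions for data that are small in weighted norms.

For the exterior problem, Shibata and Tsutsumi \cite{ST} obtained global existence for $n\ge6$ with data that are also small in $L^p$ norms with $p<2$. Hayashi \cite{Ha} reached $n\ge4$ outside a ball. Metcalfe \cite{M}, building on Keel, Smith and Sogge \cite{KSS2}, treated $\Box u=Q(u')$ for $n\ge4$ and all nontrapping obstacles. The only weights in his hypothesis are those in the rotation fields. Metcalfe and Sogge \cite{MS1,MS2} then handled quasilinear equations, again with weighted data. Theorem \ref{GE} needs no vector fields besides translations. We know of no earlier global result for general quadratic equations outside an obstacle under the hypothesis \eqref{small}.

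Without a boundary, Sterbenz \cite{St}, following Tataru \cite{T}, proved global existence for unweighted data for quadratic \emph{semilinear} equations when $n\ge6$. His iteration would lose a derivative in \eqref{main}. For \emph{cubic} quasilinear problems with nonlocalized or weakly decaying data, see Ifrim and Tataru \cite{IT} and Gao, Li and Yin \cite{GLY}. Failure for $n=4$ is to be expected from Lindblad's examples \cite{L}; see the discussion in \cite{St}. Those examples rest on a single coherent beam, which is too weak to give blow up once $n\ge5$.

Let us describe the mechanism behind the three theorems. Under \eqref{small}, $\|u'(t)\|_\infty$ is square integrable but need not be integrable, so the energy inequality does not close. What matters is the integral of the low frequency part of $u$ along a high frequency ray. Along a straight ray this integral cancels. A ray that turns by an angle $\theta$, however, picks up $\theta^{(n-5)/2}e^{1/2}$ from a suitable beam of energy $e$, as in inverse bremsstrahlung. The angles and the energies are both summable over the turns, so the total is bounded exactly when $n\ge6$. In \eqref{sysB} the cancellation is destroyed instead by shifting the relative phase of $z_1$ and $z_2$, which costs almost no energy.

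To obtain the cancellation, we perform one normal form transformation for each dyadic angle, and switch it off at times when it is too large. Normal forms and modified energies go back to Shatah \cite{Sh} and to the work surveyed in \cite{IT}. Microlocal renormalizations built from angular decompositions were used by Rodnianski and Tao \cite{RT} and by Krieger and Sterbenz \cite{KS}. The outcome is a bound for the cubic error terms of the multiplier method, which can then be used outside the obstacle.

Section 2 contains this free space estimate. Section 3 gives the estimates needed near the obstacle, and Section 4 proves Theorem \ref{GE}. Section 5, which is independent of the others, proves Theorems \ref{five} and \ref{diag}.

\section{The main estimate in free space.}

In this section $n\ge6$, functions belong to $C^\infty([0,T];H^\infty(\R^n))$, and constants are independent of $T$. An unlabelled norm is the $L^2(\R^n)$ norm or the corresponding operator norm. Let $K$ be a large integer depending only on $n$.

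The coefficients will be functions of a real vector valued $U$ such that $\Box U=F_1+F_2$, where $F_2$ vanishes for $|x|>2$ and
\begin{equation}\label{H}
\begin{gathered}
\sum_{|\gamma|\le K}\Bigl(\|\partial^\gamma U(t)\|_{4}+\|\partial^\gamma F_1(t)\|^{1/2}+\|\partial^\gamma F_2(t)\|\Bigr)\le a(t),\\
\|a\|_{L^2}+\|a\|_{L^\infty}+\sum_{|\gamma|\le K}\|\partial^\gamma U'(0)\|\le\delta .
\end{gathered}
\end{equation}
Let $h^{\alpha j}$ be real scalar functions and $b^\alpha$ real matrix functions, all smooth and vanishing at $0$.

\begin{theorem}\label{tri}
Assume \eqref{H} with $\delta$ small. Let $w$ be a real solution of
$$\Box w=h^{\alpha j}(U)\partial_\alpha\partial_jw+b^\alpha(U)\partial_\alpha w+f_1+f_2,$$
where $f_2$ vanishes for $|x|>2$, and put
$$M=\|w'\|_{L^\infty L^2}+\|\la x\ra^{-2/3}w'\|_{L^2L^2}+\|f_1\|_{L^1L^2}+\|f_2\|_{L^2L^2}.$$
If $m(x)$ is real and $|\partial^\alpha m|\le C_\alpha\la x\ra^{-|\alpha|}$ for all $\alpha$, then for any choice of components
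$$\Bigl|\int_0^T\!\!\int m\,U^l\,\partial_\alpha w^i\,\partial_\beta w^{i'}\,dx\,dt\Bigr|\lesssim\delta M^2 .$$
\end{theorem}

We shall need five lemmas. Fix an even cutoff $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $P_\lambda$, $\lambda=1,2,4,\dots$, be the inhomogeneous Littlewood--Paley projections, and let $D=-i\nabla$.

\begin{lemma}\label{str}
For any $w$ and $7/2\le q\le4$,
$$\|P_\lambda w'\|_{L^2L^q}+\|P_\lambda w\|_{L^2L^4}\lesssim\lambda^n\bigl(\|P_\lambda w'(0)\|+\|P_\lambda\Box w\|_{L^1L^2+L^2L^{4/3}}\bigr).$$
\end{lemma}

\pf{Lemma \ref{str}} Since $q>2(n-1)/(n-3)$, the estimates of Keel and Tao \cite{KT} apply. If $w$ has frequency about $\mu$ and $\Box w=G_1+G_2$, they give
$$\|w'\|_{L^2L^q}\lesssim\mu^{\gamma_q}\bigl(\|w'(0)\|+\|G_1\|_{L^1L^2}+\mu^{\gamma_4}\|G_2\|_{L^2L^{4/3}}\bigr),\qquad\gamma_q=\tfrac{n-1}2-\tfrac nq.$$
Here $\gamma_q>0$ and $\gamma_4\ge1$. The frequencies $\mu\le1$ can therefore be summed, using the Littlewood--Paley inequality for $P_1w$. \qed

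\medskip
In particular, the function in Theorem \ref{tri} satisfies
\begin{equation}\label{loss}
\|P_\lambda w'\|_{L^2L^q}\lesssim\lambda^{n+1}M,\qquad 7/2\le q\le4 .
\end{equation}

Next we measure the part of $U$ that travels in a narrow cone. Put $\theta_j=2^{-j}$, $j\ge0$. For $\mu\in2^{\mathbb Z}$ and $\omega\in S^{n-1}$, let
$$p_{\mu j\omega}(\eta)=\tilde\chi(|\eta|/\mu)\,\chi\bigl(|\eta\wedge\omega|/(10\theta_j|\eta|)\bigr),$$
where $\tilde\chi\in C_c^\infty(0,\infty)$ equals $1$ on $[1/2,2]$. With $\Phi=(U,\partial_tU)$, set
$$c_j(t)=\theta_j^{-3/2}\sum_\mu\mu^{-1}\la\mu\ra^{K_0}\sup_\omega\|p_{\mu j\omega}(D)(\Phi,\mu^{-1}\partial_t\Phi)(t)\|_\infty .$$
The exponent $K_0=K_0(n)$ is determined by the proof of Lemma \ref{bil}, and $K$ is much larger than $K_0$.

\begin{lemma}\label{env}
There are Lipschitz functions $a_j\ge c_j$ such that
$$|\partial_ta_j|\le\theta_j^2a_j,\qquad a_{j+1}\ge2^{-5/4}a_j,\qquad\sum_j\|a_j\|_{L^2}^2\lesssim\delta^2 .$$
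\end{lemma}

\pf{Lemma \ref{env}} For $t\in\R$ write $\mathcal M_jc(t)=\sup_{\tau\in[0,T]}e^{-\theta_j^2|t-\tau|}c(\tau)$. Let $\mu_0=\min(\mu,1)$. Parabolic rescaling and stationary phase give
\begin{equation}\label{disp}
\|p_{\mu j\omega}(D)e^{it|D|}\|_{L^1\to L^\infty}\lesssim\mu^n\theta_j^{n-1}(1+\mu\theta_j^2|t|)^{-(n-1)/2}.
\end{equation}
The same bound holds for $p_{\mu j\omega}p_{\mu i\omega'}$ if $i\le j$. We claim that
\begin{equation}\label{sq}
\sum_j\theta_j^{-3}\Bigl\|\mathcal M_j\sup_\omega\|p_{\mu j\omega}(D)e^{\pm it|D|}\phi\|_\infty\Bigr\|_{L^2(\R)}^2\lesssim\mu^n\mu_0^{-1}\|\phi\|^2 .
\end{equation}
Linearize the suprema by choosing $\tau$, $\omega$ and $x$ as functions of $(j,t)$. By \eqref{disp}, the $TT^*$ kernel between $(j,t)$ and $(i,t')$, $i\le j$, is at most
$$C(\theta_i\theta_j)^{-3/2}\mu^n\theta_j^5(1+\mu_0\theta_j^2|t-t'|)^{-5/2}.$$
Here the exponential weights allowed us to replace $\tau-\tau'$ by $t-t'$. The integral in either time variable is $O(\mu^n\mu_0^{-1}2^{-3(j-i)/2})$, so Schur's test gives \eqref{sq}.

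Now apply Duhamel's formula to $\Phi$. By \eqref{sq} and Minkowski's inequality, the data and $F_1$ contribute $O(\mu^{(n-5)/2}\delta)$ to $\|\mathcal M_jc_j\|_{\ell^2L^2}$ at a frequency $\mu\le1$. Since $F_2\in L^2L^1$, \eqref{disp} and Young's inequality show that $F_2$ contributes $O(\mu^{n-3}\theta_j^{3/2}\delta)$ for each $j$. The frequencies $\mu>1$ are summable because $K$ is large. Hence $\|\mathcal M_jc_j\|_{\ell^2L^2}\lesssim\delta$.

Define $a_j=\sum_{i\le j}2^{-5(j-i)/4}\mathcal M_jc_i$. The first two properties are clear. Since
$$c_i(\tau)^2\lesssim\theta_i^2\int e^{-\theta_i^2|t-\tau|}(\mathcal M_ic_i)^2(t)\,dt,$$
we have $\|\mathcal M_jc_i\|_{L^2}\lesssim2^{j-i}\|\mathcal M_ic_i\|_{L^2}$ for $i\le j$. This gives the third. \qed

\medskip
We now fix a large dyadic $\lambda$. For operators on $L^2$, put $k_0=2n+2$ and
\begin{gather*}
\|B\|_{j,k}=\max_{|\alpha|+|\beta|\le k}(\lambda\theta_j)^{|\alpha|}\|\ad_x^\alpha\ad_D^\beta B\|,\qquad\|B\|_j=\|B\|_{j,2k_0},\\
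|A|_j=\|A\|+\lambda\sum_i\|[x_i,A]\|+\theta_j^{-1}\sum_i\|[D_i,A]\| .
\end{gather*}
Note that $\|BB'\|_j\lesssim\|B\|_j\|B'\|_j$, that $|A|_j\le|A|_{j+1}$, and that $|B|_j\lesssim\theta_j^{-1}\|B\|_j$.

Given a multiplier $k(\xi,\eta)$, define $\Op[k,\Phi]$ by
$$(\Op[k,\Phi]\phi)^\wedge(\zeta)=(2\pi)^{-n}\int k\bigl(\tfrac{\zeta+\zeta'}2,\zeta-\zeta'\bigr)\hat\Phi(\zeta-\zeta')\hat\phi(\zeta')\,d\zeta' .$$
We call $B=\Op[k,\Phi]$ \emph{basic} if $\Phi$ is a component of $(U,\partial_tU)$, $k$ is supported where $2^{-9}\lambda\le|\xi|\le2^9\lambda$ and $|\eta|\le2\lambda^{3/4}$, and $|\partial_\xi^\alpha\partial_\eta^\beta k|\lesssim\lambda^{-|\alpha|}\la\eta\ra^4$. Finite sums and matrices of such operators are also called basic. We continue to write $\Box\Phi=F_1+F_2$. Let
$$d=|\xi+\tfrac\eta2|-|\xi-\tfrac\eta2|,\qquad\sigma=|\xi+\tfrac\eta2|+|\xi-\tfrac\eta2|,\qquad\vartheta=\frac{|\xi\wedge\eta|}{|\xi||\eta|}.$$
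Heron's formula says that
\begin{equation}\label{heron}
|\eta|^2-d^2=\frac{4|\xi|^2|\eta|^2\vartheta^2}{\sigma^2-|\eta|^2}.
\end{equation}
With $k_j=k\,(\chi(\vartheta/\theta_j)-\chi(\vartheta/\theta_{j+1}))$ and $\tilde k_j=k_j/(|\eta|^2-d^2)$, set
\begin{gather*}
B^{(j)}=\Op[k\chi(\vartheta/\theta_j),\Phi],\qquad B_j=B^{(j)}-B^{(j+1)},\\
B_j^\sharp=\Op[\tilde k_j,\partial_t\Phi]+\Op[id\tilde k_j,\Phi],\qquad B_j^{[l]}=\Op[\tilde k_j,F_l],\quad l=1,2.
\end{gather*}
Then $B^{(0)}=B$. The commutator $[\,\cdot\,,i|D|]$ multiplies $k$ by $-id$, and so
\begin{equation}\label{nf}
\partial_tB_j^\sharp+[B_j^\sharp,i|D|]=-B_j+B_j^{[1]}+B_j^{[2]} .
\end{equation}
These constructions preserve the condition $\overline{k(\xi,-\eta)}=-k(\xi,\eta)$, which makes $\Op[k,\Phi]$ skew-adjoint for real $\Phi$.

\begin{lemma}\label{bil}
If $B$ is basic, then
\begin{gather*}
\|B^{(j)}\|_j+\|B_j\|_j\lesssim\theta_j^{3/2}a_j,\qquad\|B_j^\sharp\|_j\lesssim\theta_j^{-1/2}a_j,\qquad\|B_j^{[1]}\|_j\lesssim\theta_j^{1/2}a^2,\\
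\|B_j^{[2]}\|_j+\|x_iB_j^{[2]}\|_j\lesssim\theta_j^2a,\qquad\|B^{(j)}\phi\|\lesssim\theta_j^{1/6}a\|\phi\|_{7/2}.
\end{gather*}
\end{lemma}

\pf{Lemma \ref{bil}} Write $\theta=\theta_j$, and let $\mu\lesssim\lambda^{3/4}$. Call $k$ admissible if it is supported where $|\xi|\approx\lambda$, $\mu/2\le|\eta|\le2\mu$ and $\vartheta\le2\theta$, and if it stays bounded under repeated application of $\lambda\theta\partial_\xi$, $\mu\theta\partial_\eta$, $\xi\cdot\partial_\xi$ and $\eta\cdot\partial_\eta$.

Split such a $k$ smoothly according to caps of radius $\theta$ for $\xi/|\xi|$, with centers $\omega$. The piece belonging to $\omega$ has input and output frequencies within an angle $O(\theta)$ of $\omega$, so the pieces are almost orthogonal. As a function of $(\zeta',\eta)$, it is a bump function on a product of boxes of sizes $\lambda\times(\lambda\theta)^{n-1}$ and $\mu\times(\mu\theta)^{n-1}$. Expanding it in a Fourier series separates the variables and yields
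\begin{equation}\label{caps}
\|\Op[k,\Phi]\phi\|^2\lesssim\sum_\omega\|p_{\mu j\omega}(D)\Phi\|_p^2\,\|\tilde p_\omega(D)\phi\|_q^2,\qquad\tfrac1p+\tfrac1q=\tfrac12 .
\end{equation}
The $\tilde p_\omega$ are bump functions with bounded overlap and uniformly integrable kernels. In particular, $\|\Op[k,\Phi]\|\lesssim\sup_\omega\|p_{\mu j\omega}(D)\Phi\|_\infty$.

Return to the multiplier of $B$. By \eqref{heron}, the parts with $|\eta|\approx\mu$ of $k\chi(\vartheta/\theta)$, $k_j$, $\mu^2\theta^2\tilde k_j$ and $\mu\theta^2d\tilde k_j$ are admissible up to powers of $\la\mu\ra$. This remains true after commuting with $\lambda\theta x$ or $D$, which applies $i\lambda\theta\partial_\xi$ or multiplies by $\eta$. Only a fixed number of derivatives is used, so the total loss is at most $\la\mu\ra^{K_0}$ for some $K_0(n)$. The first two estimates follow by summing in $\mu$.

For the next two, use Bernstein's inequality in the form
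$$\|p_{\mu j\omega}(D)F\|_\infty\lesssim(\mu^n\theta^{n-1})^{1/p}\|\tilde\chi(|D|/\mu)F\|_p,$$
with $p=2$ for $F_1$, and with $p=1$ for $F_2$ and $x_iF_2$. Multiplication on the left by $x_i$ either falls on $F_2$ or differentiates the multiplier, which costs at most $(\mu\theta)^{-1}$.

Finally, take $(p,q)=(14/3,7/2)$ in \eqref{caps}. Interpolation between $r=2$ and $r=\infty$ gives $\sum_\omega\|\tilde p_\omega(D)\phi\|_r^r\lesssim\|\phi\|_r^r$, and likewise for the $p_{\mu j\omega}$. Bernstein's inequality from $L^4$ to $L^{14/3}$ gains $(\mu^n\theta^{n-1})^{1/28}$. H\"older's inequality in $\omega$ and summation in $\mu$ give the last estimate. \qed

\medskip
A \emph{generator} is an operator $X=\lambda X^1+X^0$, where $X^1$ is scalar and skew-adjoint, $X^0$ is a matrix of operators, and all their iterated commutators with $x$ and $D$ are bounded. Put $\tn X_{j,k}=\|X^1\|_{j,k}+\|X^0\|_{j,k}$, and define $\tn X_j$ and $\tn{x_iX}_j$ in the same way. Note that $\|e^{\pm X}\|\le e^{\|X^0\|}$. We write
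$$\cD_XA=AX+X^*A .$$
The point of the next lemma is that only one commutator of $A$ is needed. It is an operator Lipschitz estimate in the spirit of \cite{AP}.

\begin{lemma}\label{comm}
For generators $X$ and $Y$,
\begin{align}
\|\cD_XA\|&\lesssim\tn X_{j,k_0}|A|_j,\label{c1}\\
\|\la\theta_j^2x\ra\cD_XA\|&\lesssim\Bigl(\tn X_j+\theta_j^2\sum_i\tn{x_iX}_j\Bigr)|A|_j,\label{c2}\\
\tn{[X,Y]}_{j,k_0}&\lesssim\theta_j^{-1}\tn X_j\tn Y_j,\label{c3}\\
|e^{X^*}Ae^X|_j&\le\exp\bigl(C\theta_j^{-1}\tn X_j\bigr)|A|_j .\label{c4}
\end{align}
\end{lemma}

\pf{Lemma \ref{comm}} We first show that, for scalar $B$,
\begin{equation}\label{lip}
\|[A,B]\|\lesssim\lambda^{-1}|A|_j\|B\|_{j,k_0}.
\end{equation}
For $z=(y,\eta)\in\R^{2n}$, let $T_z=\exp i(y\cdot D+\lambda\theta_j\eta\cdot x)$. Write $A=\int\check A(z)T_z\,dz$ with $\check A$ a tempered distribution, and put $A_\phi=\int\phi\check AT_z\,dz$. If $\phi$ is a character, then $A_\phi$ is a unitary conjugate of $A$. Hence $\|A_\phi\|\lesssim\|\hat\phi\|_1\|A\|$. Up to sign, the operators $A_{z_l}$ are $[x_i,A]$ and $(\lambda\theta_j)^{-1}[D_i,A]$, so their norms are at most $\lambda^{-1}|A|_j$.

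We have $1-\chi(|z|)=\sum z_l\phi_l$, where $\phi_l=(1-\chi(|z|))z_l/|z|^2$ has an integrable Fourier transform. Thus $\|A-A_\chi\|\lesssim\lambda^{-1}|A|_j$. By Taylor's formula,
$$\chi(|z|)(B-T_z^*BT_z)=\sum z_lb_l(z),$$
where the $b_l$ are compactly supported operator valued functions with $C^{2n+1}$ norms $O(\|B\|_{j,k_0})$. Therefore $[A_\chi,B]=\sum_l\int z_l\check A(z)T_zb_l(z)\,dz$. Expanding $b_l$ as an absolutely convergent integral of characters proves \eqref{lip}.

Since $\cD_XA=\lambda[A,X^1]+AX^0+(X^0)^*A$, we get \eqref{c1}. For \eqref{c2}, use in addition
$$x_i[A,X^1]=[A,x_iX^1]+[x_i,A]X^1,$$
and commute $x_i$ onto $X^0$ in the other two terms. For \eqref{c3}, take $[X,Y]^1=\lambda[X^1,Y^1]$. By Leibniz' rule and \eqref{lip}, each commutator in which $X^1$ or $Y^1$ occurs gains $(\lambda\theta_j)^{-1}$. The term $[X^0,Y^0]$ needs no gain.

Lastly, let $A^\tau=e^{\tau X^*}Ae^{\tau X}$, and let $\partial$ be $i\ad_{x_l}$ or $i\ad_{D_l}$. Then
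$$\tfrac d{d\tau}\partial A^\tau=\cD_X\partial A^\tau+\cD_{\partial X}A^\tau .$$
In the two cases, $\tn{\partial X}_{j,k_0}$ is at most $(\lambda\theta_j)^{-1}\tn X_j$ and $\tn X_j$ respectively. Duhamel's formula, \eqref{c1} and Gronwall's inequality give \eqref{c4}. \qed

\medskip
Our last lemma reduces the wave equation to first order. Let $w_\lambda$, $f_{1,\lambda}$, $f_{2,\lambda}$ be obtained by applying a smooth radial multiplier that equals $1$ for $2^{-6}\le|\xi|/\lambda\le2^6$ and is supported where $2^{-7}\le|\xi|/\lambda\le2^7$. Let $\Pi$ be the sharp projection onto $2^{-5}\le|\xi|/\lambda\le2^5$. Put
$$\phi=(\partial_t+i|D|)w_\lambda,\qquad\text{so that}\quad\|\phi\|=\|w_\lambda'\| .$$

\begin{lemma}\label{fac}
There is a function $\psi$ with $\|\psi-\phi\|\lesssim a\|\phi\|$ such that
$$\Pi\bigl(\partial_t-i|D|-L-L'\bigr)\psi=\Pi(g_0+g_1+g_2).$$
Here $L=\lambda L^1+L^0$ is a generator with $L^1$ and $L^0$ basic, and the multipliers of $L^1$ satisfy the skew-adjointness condition above. The operator $L'$ is a generator with $\tn{L'}_0\lesssim a^2$. Moreover
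\begin{gather*}
\|g_0\|_{L^1L^2}\lesssim\lambda^{-1}M,\qquad\|g_1\|\lesssim a^2\|\phi\|+\|f_{1,\lambda}\|,\\
\|\la x\ra g_2\|\lesssim a\|\phi\|+\|\la x\ra f_{2,\lambda}\| .
\end{gather*}
\end{lemma}

\pf{Lemma \ref{fac}} Let $U_<=\chi(|D|/\lambda^{3/4})U$, and write
$$\mathcal L=\Box-h^{\alpha j}(U_<)\partial_\alpha\partial_j-b^\alpha(U_<)\partial_\alpha=\partial_t^2-\mathsf B\partial_t+\mathsf C$$
with spatial operators $\mathsf B$ and $\mathsf C$. Then $\Pi\mathcal Lw_\lambda=\Pi(f_{1,\lambda}+f_{2,\lambda}+g_0)$, with $g_0$ as claimed. Indeed, $P_\nu(w-w_\lambda)$ contributes only through frequencies $\gtrsim\max(\lambda,\nu)$ of the coefficients. These have $L^4$ norm $O(\max(\lambda,\nu)^{-K}a)$. Also $\|U-U_<\|_4\lesssim\lambda^{-3K/4}a$. Both errors are therefore controlled by \eqref{loss}.

For $\psi=(\partial_t+Y)w_\lambda$ we have
\begin{equation}\label{ric}
(\partial_t-Y-\mathsf B)\psi=\mathcal Lw_\lambda+\bigl(\partial_tY-(Y+\mathsf B)Y-\mathsf C\bigr)w_\lambda .
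\end{equation}
We take $Y=i|D|+Y_1+Y_2$. The symbols of $Y_1$ and $Y_2$ are understood to be multiplied by a cutoff in $|\xi|/\lambda$, equal to $1$ on $[2^{-8},2^8]$ and supported in $[2^{-9},2^9]$. Let $\mathsf B_1$, $\mathsf C_1$ be the parts of $\mathsf B$, $\mathsf C$ that are linear in $U_<$. Write $\mathsf C_1+i\mathsf B_1|D|=\Op[k,U]$ and set
$$Y_1=\Op\Bigl[\frac k{\sigma^2-|\eta|^2},\partial_tU\Bigr]+\Op\Bigl[\frac{i\sigma k}{\sigma^2-|\eta|^2},U\Bigr].$$
In the last term of \eqref{ric}, the part independent of $U$ vanishes. The part linear in $U$ is exactly $\Op[k/(\sigma^2-|\eta|^2),F_1+F_2]w_\lambda$, which we put into $g_1+g_2$.

Let $y(t,x,\xi)$ be the real root near $|\xi|$ of
$$y(y+h^{0j}\xi_j)=|\xi|^2+h^{ij}\xi_i\xi_j,\qquad h=h(U_<).$$
Write $y=|\xi|+y_1+y_2$, with $y_1$ linear in $U_<$ and $y_2=O(|U_<|^2|\xi|)$. Then $Y_1$ has principal symbol $iy_1$. Let $Y_2$ be the Weyl quantization of $iy_2$. The remaining terms in \eqref{ric} are at least quadratic in $U$. They form a pseudodifferential operator of order two, with seminorms $O(a^2)$, whose principal symbol vanishes near the spectrum of $w_\lambda$. Their contribution is thus $O(a^2\lambda\|w_\lambda\|)$ and goes into $g_1$.

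Finally, let $L$ be $Y_1+\mathsf B_1$, with the same cutoff in $\xi$. Let $L'$ be the Weyl quantization of the cut off principal symbol of $Y_2+\mathsf B-\mathsf B_1$. The remainder is $O(a^2)$ after applying $\Pi$. Both principal symbols are scalar and purely imaginary, so $L$ and $L'$ have the stated form. \qed

\pf{Theorem \ref{tri}} Put $\fa=a^2+\sum a_j^2$, so that $\int\fa\,dt\lesssim\delta^2$. Call a quantity $e_\lambda(t)$ \emph{acceptable} if $\sum_\lambda\int|e_\lambda|\,dt\lesssim\delta M^2$. By the weighted Littlewood--Paley inequality,
\begin{equation}\label{acc}
\delta^{-1}\fa\|\phi\|^2\qquad\text{and}\qquad\fa^{1/2}\|\phi\|\,\|\la x\ra^{-2/3}\phi\|
\end{equation}
are acceptable. The same is then true with $\psi$ in place of $\phi$.

\emph{Step 1. Reduction to a resonant form.} Decompose the last factor $\partial_\beta w^{i'}$ with the $P_\lambda$. By \eqref{loss} and H\"older's inequality with exponents $(4,2,4)$, any bounded range of $\lambda$ is acceptable. For the same reason we may, for large $\lambda$, replace $U$ by $U_<$ and localize $\partial_\alpha w^i$ to $\lambda/8\le|\xi|\le8\lambda$. The two factors are then $\operatorname{Re}\pi_1(D)\phi$ and $\operatorname{Re}\pi_2(D)\phi$, where $\pi_1,\pi_2$ are row valued symbols of order zero supported in this annulus. It remains to bound the time integrals of
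$$\int mU^l_<\,(\pi_1\phi)(\pi_2\phi)\,dx\qquad\text{and}\qquad\la V\phi,\phi\ra,\quad V=\pi_2^*mB\pi_1 .$$
Here $B=\Op[k,U^l]$ is a basic operator that agrees with multiplication by $U_<^l$ on the annulus.

For the first expression, differentiate $\int m(H\pi_1\phi)(\pi_2\phi)\,dx$, where
$$H=\Op\Bigl[\frac k{\sigma^2-|\eta|^2},\partial_tU^l\Bigr]-\Op\Bigl[\frac{i\sigma k}{\sigma^2-|\eta|^2},U^l\Bigr],\qquad\|H\|\lesssim\lambda^{-1}a .$$
Since $(\partial_t-i|D|)\phi=\Box w_\lambda$, the derivative is the first expression plus three errors. One contains $\Box U=F_1+F_2$. Another contains $[|D|,m]$, which at these frequencies is $\la x\ra^{-1}$ times a bounded operator. These two are bounded by \eqref{acc}. The third is $O(\lambda^{-1}a\|\Box w_\lambda\|\|\phi\|)$, and is acceptable because
$$\|\Box w\|_{H^{-1}}\lesssim a\|w'\|+\|f_1\|+\|f_2\|.$$
The values at $t=0,T$ sum to $O(\delta M^2)$.

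In the second expression we may replace $\phi$ by $\psi$, since $\|V\|\lesssim a$. We shall write it as a time derivative plus acceptable errors.

\emph{Step 2. The corrector.} Choose $J$ so that $\theta_J=\lambda^{-6(n+2)}$. Choose real multipliers $\chi_j(D)$, $0\le j\le J$, supported in the annulus of $\Pi$ and equal to $1$ for $\lambda/8\le|\xi|\le8\lambda$. We require that $\chi_j=1$ within distance $2\lambda^{3/4}$ of $\operatorname{supp}\chi_{j+1}$ and that $\|\chi_j\|_j\lesssim1$. As $J\lesssim\log\lambda$, gaps and transition regions of width $c\lambda(1+j)^{-2}$ achieve this. Let $\Pi_j$ be the projection onto $\operatorname{supp}\chi_j$, and put $\tilde L_j=\chi_jL_j\chi_j$. Then
\begin{equation}\label{win}
\Pi_{j+1}(L_j-\tilde L_j)=0 .
\end{equation}

Set $\rho_j(t)=\chi(\delta^{-1}\theta_j^{-3/2}a_j)$ and $s_j=\rho_j\theta_j^{-3/2}a_j$. By Lemma \ref{env}, $\theta_j^{-3/2}a_j$ grows at least by a factor $2^{1/4}$ from one index to the next. Also $|\partial_t\rho_j|\lesssim\theta_j^2$, and both $1-\rho_j$ and $\partial_t\rho_j$ vanish unless $a_j\ge\delta\theta_j^{3/2}$. Hence
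\begin{equation}\label{rho}
\sum_js_j\lesssim\delta,\qquad(1-\rho_j)\theta_j^{3/2}a_j+|\partial_t\rho_j|\theta_j^{-1/2}a_j\lesssim\delta^{-1}a_j^2 .
\end{equation}
With $m_j=(1-\chi(\theta_j^2|x|))m$, define
\begin{gather*}
S_j=\rho_j\chi_jL_j^\sharp\chi_j,\qquad H_j=\rho_j\pi_2^*m_jB_j^\sharp\pi_1,\\
A_J=0,\qquad A_j=e^{S_j^*}A_{j+1}e^{S_j}+H_j\quad(j<J).
\end{gather*}
Then $S_j$ is a generator and $A_j=\Pi_jA_j\Pi_j$. By Lemma \ref{bil}, $\tn{S_j}_j\lesssim\theta_js_j$ and $|H_j|_j\lesssim s_j$. So \eqref{c4} gives $|A_j|_j\le e^{Cs_j}|A_{j+1}|_{j+1}+Cs_j$, and by \eqref{rho},
\begin{equation}\label{Aj}
|A_j|_j+\sup_{0\le\tau\le1}|e^{\tau S_j^*}A_{j+1}e^{\tau S_j}|_j\lesssim\delta .
\end{equation}
Since $\|[x,S_j]\|\lesssim s_j$, the operators $e^{\tau S_j}$ and $\cU_j=e^{S_{j-1}}\cdots e^{S_0}$ are uniformly bounded, together with their commutators with $x$. Left multiplication by their adjoints therefore preserves bounds on $\|\la\theta^2x\ra\,\cdot\,\|$, uniformly for $\theta\le1$.

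\emph{Step 3. The error at one angle.} Let $V^{(j)}=\pi_2^*mB^{(j)}\pi_1$ and
$$\cR_j=\partial_tA_j+\cD_{i|D|+L^{(j)}}A_j+V^{(j)} .$$
We claim that $\cR_j=e^{S_j^*}\cR_{j+1}e^{S_j}+\cR_j'+\cR_j''$, where
\begin{equation}\label{step}
\|\cR_j'\|\lesssim\delta^{-1}a_j^2+\theta_j^{1/2}a^2,\qquad\|\la\theta_j^2x\ra\cR_j''\|\lesssim\theta_j^{3/2}\fa^{1/2}.
\end{equation}
Write $S=S_j$. By \eqref{nf}, $\partial_tS+[S,i|D|]=-\tilde L_j+Z$, with
$$Z=\chi_j\bigl((1-\rho_j)L_j+(\partial_t\rho_j)L_j^\sharp+\rho_jL_j^{[1]}+\rho_jL_j^{[2]}\bigr)\chi_j .$$
The formula for the derivative of an exponential now gives
$$(\partial_te^S)e^{-S}+e^S(i|D|+L^{(j)})e^{-S}=i|D|+L^{(j)}-\tilde L_j+\int_0^1e^{\tau S}E_\tau e^{-\tau S}\,d\tau,$$
where $E_\tau=Z+[S,L^{(j)}-(1-\tau)\tilde L_j]$. In view of \eqref{win}, the difference $\cR_j-e^{S^*}\cR_{j+1}e^S$ is the sum of
\begin{align*}
\mathrm I&=\int_0^1e^{(1-\tau)S^*}\,\cD_{E_\tau}\bigl(e^{\tau S^*}A_{j+1}e^{\tau S}\bigr)\,e^{(1-\tau)S}\,d\tau,\\
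\mathrm{II}&=\cD_{L^{(j)}}H_j-\int_0^1e^{\tau S^*}\bigl(\cD_SV^{(j+1)}\bigr)e^{\tau S}\,d\tau,\\
\mathrm{III}&=\partial_tH_j+[H_j,i|D|]+\pi_2^*mB_j\pi_1 .
\end{align*}

By \eqref{c3} and Lemma \ref{bil}, the commutator in $E_\tau$ has $\tn\cdot_{j,k_0}$ norm at most
$$C\theta_j^{-1}\cdot\theta_j^{-1/2}a_j\cdot\theta_j^{3/2}a_j=Ca_j^2 .$$
By \eqref{rho}, the first three terms of $Z$ have norm $O(\delta^{-1}a_j^2+\theta_j^{1/2}a^2)$. These parts of $\mathrm I$ belong to $\cR_j'$, by \eqref{c1} and \eqref{Aj}. The part containing $L_j^{[2]}$ belongs to $\cR_j''$, by \eqref{c2}. Next, \eqref{c1} and the same count of powers give $\|\mathrm{II}\|\lesssim a_j^2$.

By \eqref{nf}, $\mathrm{III}$ is obtained by placing the following operator between $\pi_2^*$ and $\pi_1$:
\begin{multline*}
m_j\bigl((1-\rho_j)B_j+(\partial_t\rho_j)B_j^\sharp+\rho_jB_j^{[1]}\bigr)\\
+\rho_jm_jB_j^{[2]}+(m-m_j)B_j+\rho_j[m_j,i|D|]B_j^\sharp .
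\end{multline*}
The first line belongs to $\cR_j'$ as before. The second belongs to $\cR_j''$, because $m-m_j$ is supported in $|x|\le2\theta_j^{-2}$ and $|\nabla m_j|\lesssim\theta_j^2\la\theta_j^2x\ra^{-1}$. In the commutator, $|D|$ may be smoothly localized to frequency $\lambda$, and the bound then follows from its kernel. This proves \eqref{step}.

\emph{Step 4. Summation.} Iterating, we find
$$\cR_0=\cU_J^*V^{(J)}\cU_J+\sum_{j<J}\cU_j^*(\cR_j'+\cR_j'')\cU_j .$$
We have $\theta_j^{3/2}\la\theta_j^2x\ra^{-1}\le\theta_j^{1/6}\la x\ra^{-2/3}$. Thus the contribution of the sum to $\la\cR_0\psi,\psi\ra$ is bounded by \eqref{acc}. For the first term, $\|\cU_J-1\|\lesssim\lambda\theta_J^{-1/2}\fa^{1/2}$ and Lemma \ref{bil} give
$$\|V^{(J)}\cU_J\psi\|\lesssim\theta_J^{1/6}a\|\phi\|_{7/2}+\lambda\theta_J\fa\|\phi\| .$$
By \eqref{loss} and the choice of $J$, its contribution is acceptable too.

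Finally, with $g=g_0+g_1+g_2$, Lemma \ref{fac} gives
$$\frac d{dt}\la A_0\psi,\psi\ra+\la V\psi,\psi\ra=\la(\cR_0+\cD_{L'}A_0)\psi,\psi\ra+\la A_0g,\psi\ra+\la A_0\psi,g\ra .$$
By \eqref{c1}, $\|\cD_{L'}A_0\|\lesssim a^2$. By \eqref{Aj}, the last two terms are at most
$$C\delta\|g_0+g_1\|\|\psi\|+C\delta\|\la x\ra g_2\|\|\la x\ra^{-1}\psi\|,$$
which is acceptable. The values of $\la A_0\psi,\psi\ra$ at $t=0,T$ sum over $\lambda$ to $O(\delta M^2)$. The theorem follows. \qed

\section{Estimates in the exterior domain.}

After a dilation we can suppose that $\mathcal K\subset\{|x|<1/2\}$. Let $B_R=\overline\Omega\cap\{|x|\le R\}$ and $\mathcal C_R=[0,T]\times B_R$. For the flat operator we need only the lowest order local energy estimate of \cite[Section 4]{M}: if $u$ has zero Cauchy data and zero boundary values, then
\begin{equation}\label{flat}
\|u\|_{L^2(\mathcal C_R)}\le C_R\|\Box u\|_{L^1L^2}.
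\end{equation}
At top order the perturbation cannot be treated as a source. We use instead the following estimate for $\Box_h=\Box-h^{\alpha j}(t,x)\partial_\alpha\partial_j$.

\begin{proposition}\label{obs}
There is an integer $k_1=k_1(\mathcal K)$ with the following property. If $h$ is smooth and sufficiently small in $C^{k_1}$, and $z$ is smooth and vanishes on $\partial\Omega$, then for every $\eta>0$
\begin{multline*}
\|z'\|_{L^2(\mathcal C_3)}\le\eta\|z\|_{H^1(\mathcal C_5)}\\
+C_\eta\bigl(\|z\|_{H^1(\mathcal C_5\setminus\mathcal C_4)}+\|z\|_{L^2(\mathcal C_5)}+\|\Box_hz\|_{L^2(\mathcal C_5)}+\|z'\|_{L^\infty L^2}\bigr).
\end{multline*}
The constant $C_\eta$ is independent of $h$ and $T$.
\end{proposition}

This rests on a version of propagation of singularities that is uniform in $h$. Choose $T_0$ so that no generalized ray of length $T_0-2$ lies in $B_9$, and let $\mathcal O=[T_0,T_0+1]\times B_3$.

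\begin{lemma}\label{smooth}
There are $k_1$, $\delta_1>0$ and $C$ such that the following holds for smooth $h$ with $\|h\|_{C^{k_1}}\le\delta_1$. If $v$ is a smooth Dirichlet solution of $\Box_hv=0$ for $0\le t\le T_0+2$, supported in $B_9$ for $t\le1$, then $\|v\|_{H^2(\mathcal O)}\le C\|v'(0)\|_{L^2}$.
\end{lemma}

\pf{Lemma \ref{smooth}} If not, there are $h_k$ and corresponding solutions $v_k$ with
$$\|h_k\|_{C^k}\le2^{-k^2},\qquad\|v_k'(0)\|_{L^2}\le2^{-k^2},\qquad\|v_k\|_{H^2(\mathcal O)}\ge1 .$$
Take $\varphi,\tilde\varphi\in C_c^\infty(1,2)$ with $\varphi(3/2)=1$ and $\tilde\varphi=1$ on $\operatorname{supp}\varphi$. Introduce a new variable $y\in\R$, and set
$$h=\sum_k\tilde\varphi(2^ky)h_k,\qquad v=\sum_k\varphi(2^ky)v_k .$$
Then $h$ is smooth and vanishes to infinite order at $y=0$. Also $\Box_hv=0$, and $v$ vanishes on the boundary. The function $v$ is smooth for $y\ne0$, and by the energy inequality all its $y$ derivatives are locally in $H^1$. Its boundary wave front set $WF_b(v)$ is therefore contained in the set where $y$ and its dual variable both vanish.

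We use the Melrose--Sj\"ostrand theorem in the form of \cite[Theorem 24.5.3]{H}. It concerns a second order operator with real principal symbol and noncharacteristic boundary. For a homogeneous solution with zero boundary values, it states that each point of $WF_b$ is characteristic (hyperbolic or glancing, at the boundary) and is interior to a generalized bicharacteristic arc contained in $WF_b$.

In our case these arcs lie in $y=0$, and the variable dual to $t$ is nonzero on them. They are thus generalized bicharacteristics of $\Box$ on $\R\times\Omega$. Since $WF_b(v)$ is closed, an arc through a point over $\mathcal O$ extends back to $t=1$, where it lies over $B_9$. A ray that leaves $B_9$ never returns, so this contradicts the choice of $T_0$. Hence $v$ is smooth near $\mathcal O\times\{0\}$. But then $\|v(\cdot,y)\|_{H^2(\mathcal O)}\to0$ as $y\to0$, which is a contradiction. \qed

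\pf{Proposition \ref{obs}} Let $\varphi(x)$ equal $1$ on $B_4$ and be supported in $B_5$. Let $\kappa(t)$ vanish for $t\le1/2$ and equal $1$ for $t\ge1$. Suppose that $T\ge T_0+3$. Write $\kappa\varphi z=v+\tilde v$, where $v$ and $\tilde v$ are the forward Dirichlet solutions of
$$\Box_hv=[\Box_h,\kappa]\varphi z,\qquad\Box_h\tilde v=\kappa\Box_h(\varphi z).$$
Let $\mathcal O'=[T_0+1,T_0+2]\times B_3$. Lemma \ref{smooth}, applied from $t=1$, and the energy inequality give
$$\|v\|_{H^2(\mathcal O')}\lesssim\|z\|_{H^1([0,1]\times B_5)},\qquad\|\tilde v\|_{H^1(\mathcal O')}\lesssim\|\Box_h(\varphi z)\|_{L^2([0,T_0+3]\times B_5)} .$$
On $\mathcal O'$ we have $v=z-\tilde v$. By interpolation,
$$\|z\|_{H^1(\mathcal O')}\le\eta\|v\|_{H^2(\mathcal O')}+C_\eta\bigl(\|z\|_{L^2(\mathcal O')}+\|\tilde v\|_{H^1(\mathcal O')}\bigr).$$
Square this and sum over integer translates in time. The times that are not covered have bounded measure, and are controlled by $\|z'\|_{L^\infty L^2}$. \qed

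\section{Global existence in the exterior domain.}

We now combine the two preceding sections with the multiplier method, used as in \cite{MS2}. The use of a multiplier that vanishes on a compact set follows \cite{MST}.

\pf{Theorem \ref{GE}} Let $u$ be the local smooth solution on $[0,T]$; see \cite{KSS1} for the local theory. Put $k=s-n-3$ and
\begin{gather*}
E=\sum_{|\gamma|\le s}\|\partial^\gamma u'\|_{L^\infty L^2},\qquad\Lambda=\sum_{|\gamma|\le s}\|\la x\ra^{-2/3}\partial^\gamma u'\|_{L^2L^2},\\
\alpha(t)=\sum_{|\gamma|\le k}\|\partial^\gamma u(t)\|_{4},\qquad X=\|\alpha\|_{L^2}.
\end{gather*}
Assume that $E+\Lambda\le\delta$, where $\varepsilon\le\delta\ll1$. We shall prove, with constants independent of $T$ and $\delta$, that
\begin{equation}\label{goal}
X\lesssim\delta,\qquad E+\Lambda\lesssim\varepsilon+\delta^{3/2}.
\end{equation}

Sobolev's inequality gives $\alpha\lesssim\delta$. Hardy's inequality gives $\|u/|x|\|_{L^\infty L^2}\lesssim E$ and $\|\la x\ra^{-5/3}u\|_{L^2L^2}\lesssim\Lambda$. Let $\mathcal Ju=(\partial^\gamma u)_{|\gamma|\le s/2+3}$ and $h=h(u,u')$. When the equation is differentiated, each term has at most one factor that is not a function of $\mathcal Ju$. Thus, for $|\gamma|\le s$,
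\begin{equation}\label{diff}
\Box_h\partial^\gamma u=\sum_{|\gamma'|\le s}b_{\gamma\gamma'}(\mathcal Ju)\,\partial^{\gamma'}u'+O_{L^2}(\alpha^2),\qquad b_{\gamma\gamma'}(0)=0 .
\end{equation}
For $|\gamma|\le s-1$, $\partial^\gamma\Box u$ also has the form of the right side. We take $s$ so large that $s/2+K+n+5\le k$ and $k_1+n\le s$.

\emph{Step 1. The bound for $X$.} Let $\beta(x)$ vanish for $|x|\le1$ and equal $1$ for $|x|\ge2$. For $|\gamma|\le s-2$, the norm of $\Box\partial^\gamma(\beta u)$ in $L^1L^2+L^2L^{4/3}$ is $O(X^2+XE+\Lambda)$. Apply Lemma \ref{str} to $\partial^\gamma(\beta u)$ for $|\gamma|\le k$, and use Sobolev's inequality on $B_2$. This gives $X\lesssim\delta+\delta X+X^2$. By continuity in $T$, $X\lesssim\delta$. In particular,
\begin{equation}\label{L1}
\|\Box u\|_{L^1L^2}\lesssim\delta^2 .
\end{equation}

\emph{Step 2. Cubic integrals.} Let $m$ be as in Theorem \ref{tri}, let $G$ be smooth with $G(0)=0$, and let $|\gamma|,|\gamma'|\le s$. We claim that, componentwise,
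\begin{equation}\label{cubic}
\Bigl|\int_0^t\!\!\int_\Omega m\,G(\mathcal Ju)\,\partial^\gamma u'\,\partial^{\gamma'}u'\,dx\,d\tau\Bigr|\lesssim\delta^3,\qquad t\le T .
\end{equation}
Let $\beta_1$ vanish near $\mathcal K$ and equal $1$ for $|x|\ge1$. Then $U=\mathcal J(\beta_1u)$ satisfies \eqref{H}, with $a=C\alpha$ and with $C\delta$ in place of $\delta$. Here $F_1=\mathcal J(\beta_1\Box u)$ and $F_2=\mathcal J([\Box,\beta_1]u)$. By \eqref{diff}, $w=(\beta\partial^\gamma u)_{|\gamma|\le s}$ satisfies the hypotheses of Theorem \ref{tri} with $M\lesssim\delta$. The terms in which $\beta$ is differentiated make up $f_2$.

In \eqref{cubic}, replacing $G$ by its linear part costs $O(X^2E^2)$. Replacing the three factors by $U$, $w'$ and $w'$ changes the integrand only on $B_2$, and costs $O(\delta\Lambda^2)$. The claim now follows from Theorem \ref{tri}.

\emph{Step 3. The energy.} For $l\le s$, the function $z=\partial_t^lu$ vanishes on $\partial\Omega$. Multiply its equation \eqref{diff} by $\partial_tz$ and integrate by parts. Because $h$ is scalar, every space-time error is of the form \eqref{cubic} or is $O(X^2E)$. Hence $\|z'\|_{L^\infty L^2}^2\lesssim\varepsilon^2+\delta^3$. Elliptic regularity then gives
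\begin{equation}\label{en}
E\lesssim\sum_{l\le s}\|\partial_t^lu'\|_{L^\infty L^2}+\sum_{|\gamma|\le s-1}\|\partial^\gamma\Box u\|_{L^\infty L^2}\lesssim\varepsilon+\delta^{3/2}.
\end{equation}

\emph{Step 4. Local energy away from the obstacle.} Let $r=|x|$. Choose a smooth $p(r)$ with $p=0$ for $r\le1$, $p'>0$ for $r>1$, and $p=1-r^{-1/3}$ for large $r$. Choose a smooth $\kappa(r)$ with $0\le2\kappa\le\min(p',p/r)$ and $\kappa=cr^{-4/3}$ for $r\ge2$, where $c>0$. Put
$$q=\frac{(n-1)p}{2r}+\frac{p'}2-\kappa .$$
Up to terms at $t=0,T$, the integral of $\Box z\cdot(p\partial_r+q)z$ equals the integral of
$$\kappa|\partial_tz|^2+(p'-\kappa)|\partial_rz|^2+\Bigl(\frac pr-\kappa\Bigr)\bigl(|\nabla z|^2-|\partial_rz|^2\bigr)-\frac12(\Delta q)|z|^2 .$$
Since $-\Delta r^{-1}=(n-3)r^{-3}$, we have $\Delta q\le0$ outside some ball $B_R$, $R\ge5$.

The multiplier vanishes near $\partial\Omega$, so we may take $z=\partial^\gamma u$ for any $|\gamma|\le s$. The terms at $t=0,T$ are $O(E^2)$. For $\gamma=0$ we use \eqref{L1}. For $\gamma\ne0$ we insert \eqref{diff} and integrate the term $h^{\alpha j}\partial_\alpha\partial_jz$ by parts. As in Step 3, the errors are of the form \eqref{cubic} or are $O(\delta^3)$ directly. Thus
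\begin{equation}\label{far}
\sum_{|\gamma|\le s}\|\la x\ra^{-2/3}\partial^\gamma u'\|_{L^2([0,T]\times\{r\ge2\})}\lesssim E+\delta^{3/2}+\|u\|_{H^s(\mathcal C_R)} .
\end{equation}

\emph{Step 5. Local energy near the obstacle.} By local elliptic regularity,
$$\|u\|_{H^{s+1}(\mathcal C_2)}\lesssim\|\partial_t^su'\|_{L^2(\mathcal C_3)}+\|u\|_{H^s(\mathcal C_3)}+\delta^2 .$$
Apply Proposition \ref{obs} to $z=\partial_t^su$. By \eqref{diff}, $\|\Box_hz\|_{L^2(\mathcal C_5)}\lesssim\delta^2$. Together with \eqref{far}, this yields
$$\Lambda\le C\eta\Lambda+C_\eta\bigl(E+\delta^{3/2}+\|u\|_{H^s(\mathcal C_R)}\bigr).$$
Fix $\eta$ so that the first term can be absorbed. We may assume that $T\ge1$, since otherwise $\Lambda\le E$. Interpolation gives, for every $\eta'>0$,
$$\|u\|_{H^s(\mathcal C_R)}\le\eta'\Lambda+C_{\eta'}\|u\|_{L^2(\mathcal C_R)} .$$
Apply \eqref{flat} to $u$ times a cutoff that vanishes near $t=0$. With \eqref{L1}, this bounds the last norm by $C(\varepsilon+E+\delta^2)$. Choosing $\eta'$ small and using \eqref{en}, we obtain \eqref{goal}.

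Now take $\delta=C_0\varepsilon$, with $C_0$ large and then $\varepsilon$ small. By \eqref{goal}, the assumption $E+\Lambda\le\delta$ improves to $E+\Lambda\le\delta/2$. It therefore holds as long as the solution exists. Since also $\|u(t)\|_{L^2}\le\varepsilon+\delta t$, the local theory shows that $u$ is global and smooth. The stated bounds follow, and \eqref{L1} gives the linear asymptotics. \qed

\section{Blow up for small unweighted data.}

Both examples are built in Minkowski space. They depend on a large integer $N$, and we put $G=N^{1/3}$. A family of functions is \emph{tempered} if each of its derivatives is bounded by some power of $N$. We write $\Box_c=\partial_t^2-c^2\Delta$.

We first show that a gain of $e^{c_0G}$ along one ray suffices. Let $1\le T\le N^C$. On $[0,T+1]\times\R^n$, let $c$ be a scalar, $B$ a real matrix and $M$ a real diagonal matrix. Assume that all three are tempered and that
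$$\tfrac12\le c\le2,\qquad\|c'\|_{L^1L^\infty}+\|B\|_{L^1L^\infty}\lesssim G .$$
Let $\Theta$ be a tempered solution of $\partial_t\Theta+c|\nabla\Theta|=0$, with $|\partial_t\Theta|\approx1$, on a tube of rays $x(t,x_0)$, $|x_0|<N^{-C}$. Assume that $x_0\mapsto x(t,x_0)$ and its inverse are tempered. Let $Z(t,\tau)$ be the propagator, along the central ray $x(t,0)$, of
\begin{equation}\label{transport}
\dot Z=\Bigl(B-\frac{\Box_c\Theta}{2\partial_t\Theta}+\frac{i|\nabla\Theta|^2}{\partial_t\Theta}M\Bigr)Z .
\end{equation}

\begin{lemma}\label{amp}
Suppose that
$$\|Z(t,\tau)\|\lesssim e^{\Psi(t)-\Psi(\tau)}\quad(\tau\le t),\qquad\|Z(T,0)\|\gtrsim e^{\Psi(T)},$$
where $\Psi(0)=0$, $|\Psi|\lesssim G$, and $\Psi(T)\ge c_0G$ for a fixed $c_0>0$. Given $s$, put $\lambda=\exp(c_0G/(2s+2))$. Then
$$\Box_cz=2\lambda^{-1}M\Delta z+2B\partial_tz$$
has a real solution with the following two properties. Its data lie in $C_c^\infty$ and tend to $0$ in $H^{s+1}\times H^s$ as $N\to\infty$. For large $N$, the equation $\Box_cy=|y'|^2+|z'|^2$ has no smooth solution in the unit ball about $(T,x(T,0))$.
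\end{lemma}

\pf{Lemma \ref{amp}} Take the geometric optics approximation
$$\lambda^{-s-2}\operatorname{Re}\Bigl(e^{i\lambda\Theta}\sum_{k\le k_*}\lambda^{-k}z_k\Bigr).$$
The amplitude $z_0$ solves \eqref{transport} along each ray. Each later $z_k$ solves the same equation with zero data and with a source given by tempered differential operators applied to the earlier amplitudes.

Shrink the tube by a power of $N$. By Gronwall's inequality, the upper bound for $Z$ then holds on all of its rays. Let $z_0(0,\cdot)$ be a tempered bump function in the tube, equal to $1$ at the origin, times a unit vector at which $Z(T,0)$ attains its norm. By Duhamel's formula and induction, every derivative of every $z_k$ is bounded by a power of $N$ times $e^{\Psi(t)}$. Also $|z_0|\gtrsim e^{\Psi(T)}$ on a ball of radius $N^{-C}$ about $(T,x(T,0))$. The coefficients are tempered, so on this ball we may replace $\Psi(t)$ by $\Psi(T)$ in the upper bounds.

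Now $\lambda$ exceeds every power of $N$. Hence the data of the approximation tend to $0$. Its gradient has $L^2$ norm at least
$$N^{-C}\lambda^{-s-1}e^{c_0G}=N^{-C}e^{c_0G/2}$$
on the ball. Let $z$ be the exact solution with the same data. The energy inequality bounds the error by $N^{C(k_*)}\lambda^{-k_*}e^{C_1G}$, where $C_1$ is independent of $k_*$. For a large fixed $k_*$ this tends to $0$.

Suppose that $y$ exists. Multiply its equation by $\varphi^2$, where $\varphi$ is a cutoff in the unit ball, and integrate by parts once. This gives
$$\iint(|y'|^2+|z'|^2)\varphi^2\le\iint|y'|^2\varphi^2+N^C,$$
which contradicts the lower bound for $z'$. \qed

\medskip
This conclusion depends only on the data in a bounded set. We may therefore cut the data off outside a much larger ball and translate them far from the obstacle. It will thus be enough to construct small Schwartz data in $\R^n$. In what follows, a \emph{pulse} is a real solution of $\Box V=0$ whose data have Fourier transforms in $C_c^\infty(\R^n\setminus0)$. All derivatives of a pulse are $O(\la t\ra^{-3/2})$ when $n\ge4$. We begin with the simpler example.

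\pf{Theorem \ref{diag}} Choose a real $\kappa\ne0$ with $\hat\kappa\in C_c^\infty(\R\setminus0)$ and $|\kappa|\le1$. There are pulses $V$ and $\tilde V$ with
$$\partial_1V(t,te_1)=\kappa(t),\qquad\partial_1\tilde V(t,te_1)=\dot\kappa(t).$$
For instance, take $\partial_1V$ to be a smooth average of the plane waves $\kappa((t-x\cdot\omega)/(1-\omega_1))$ over directions with $\omega_1$ near $1/2$. Put $\ell=N^{10}$, $t_j=(j-\frac12)\ell$, $T=N\ell$, $\epsilon=N^{-2/3}$, and
$$b=\epsilon\sum_{j=1}^NV(t-t_j,x-t_je_1),\qquad v=\lambda^{-1}\sum_{j=1}^N\tilde V(t-t_j,x-t_je_1),$$
with $\lambda$ as in Lemma \ref{amp}. By dispersion, distinct translates of $V$ have inner products $O(\ell^{-3/2})$ in each Sobolev space. So the data of $b$ are $O(N^{-1/6})$. Those of $v$ are $O(N/\lambda)$.

The equations for $z=(z_1,z_2)$ have the form in Lemma \ref{amp}, with $c=1$ and
$$B=\partial_1b\,\sigma_1,\quad M=\lambda\partial_1v\,\sigma_3,\qquad\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
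We have $\|B\|_{L^1L^\infty}\lesssim\epsilon N=G$. Take $\Theta=x_1-t$, so that \eqref{transport} reads $\dot Z=(B-iM)Z$. On $|t-t_j|\le\ell/2$, conjugate by $e^{-i\kappa(t-t_j)\sigma_3}$. Since $\kappa$ decays rapidly, the propagator across this interval is
$$I+\epsilon H+O(\epsilon^2),\qquad H=\begin{pmatrix}0&\gamma\\\bar\gamma&0\end{pmatrix},\quad\gamma=\int\kappa e^{2i\kappa}\,dt .$$
Here $\gamma\ne0$, because $\int\kappa\sin2\kappa\,dt>0$. As $N\epsilon^2\to0$, a product of $k\le N$ such matrices equals $(I+\epsilon H)^k+o(e^{k\epsilon|\gamma|})$. The propagator within a single interval is bounded. Lemma \ref{amp} therefore applies, with $\Psi(t)=\epsilon|\gamma|t/\ell$ and $c_0=|\gamma|$. \qed

\pf{Theorem \ref{five}} The system is
\begin{equation}\label{sysA}
\Box_cv=0,\qquad\Box_cb=0,\qquad\Box_cz=2\partial_1b\,\partial_tz,\qquad\Box_cy=|y'|^2+|z'|^2,
\end{equation}
where $c=1+q(\partial_1v)$. Here $v$ is vector valued and $q$ is a quadratic form. The field $v$ will bend a ray $N$ times without focusing it, and $b$ will amplify $z$ at each bend.

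\emph{Step 1. The choice of $q$.} Fix a scalar pulse $V_0\ne0$, and let
$$X_0(x)=\int(\partial_1V_0)^2(t,te_1+x)\,dt .$$
This function is smooth and nonzero. It lies in $L^2$, since $\|\partial_1V_0(t)\|_4^2\lesssim\la t\ra^{-3/2}$. No nonzero constant coefficient operator annihilates it, so the jets of its translates at $0$ span all jets of any given order. We can thus choose finitely many real numbers $\alpha_i$ and points $y_i$ with
$$X(x):=\sum\alpha_iX_0(x-y_i)=-x_2+O(|x|^{50}).$$
Let $V=(V_0(t,x-y_i))_i$ and $q(\zeta)=\sum\alpha_i\zeta_i^2$, and put $\varphi=q(\partial_1V)$. Then $X(x)=\int\varphi(t,te_1+x)\,dt$, and all derivatives of $\varphi$ are $O(\la t\ra^{-3})$.

\emph{Step 2. The metric.} Let $p$ be a large constant, and put
$$W=N^p,\quad\theta=W^{-20},\quad\ell=N^{10}\theta^{-2}W^{-1},\quad T=N\ell,\quad t_j=(j-\tfrac12)\ell .$$
Let $I_j=[t_j-\ell/2,t_j+\ell/2]$, with $I_N$ extended to $T+1$. We write $O_*$ for a bound that holds up to a factor $N^C$, where $C$ is independent of $p$. Thus $\theta^2T=O_*(W^{-1})$.

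Set $\omega_\pm=\cos(\theta/2)e_1\pm\sin(\theta/2)e_2$. Let $\Gamma(t)$ be the polygonal path that starts at $0$ with velocity $\omega_-$ and switches between $\omega_-$ and $\omega_+$ at each $t_j$. Let $\mathsf R$ be the reflection in $x_2$, and write
$$\tau_jF(t,x)=F\bigl(t-t_j,\mathsf R^{j-1}(x-\Gamma(t_j))\bigr).$$

Let $v$ solve $\Box_cv=0$ with the same data as $v^0=\theta^{1/2}\sum_{j=1}^N\tau_jV$. Every derivative of $v^0$ is $O(N\theta^{1/2})$ in $L^\infty L^2\cap L^1L^\infty$. The usual continuity argument \cite{KP} shows that $v$ exists globally, with the same bounds for $\partial^\gamma v'$ to any fixed order. Indeed, the $L^1L^\infty$ bounds control the energies. Since $\Box v$ is cubic, its derivatives are then $O(N^3\theta^{3/2})$ in $L^1L^1$. The dispersive estimate, whose rate $\la t\ra^{-3/2}$ is integrable, gives
$$\|\partial^\gamma(v-v^0)'\|_{L^1L^\infty}\lesssim N^3\theta^{3/2},$$
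and this closes the argument. Products of distinct pulses contribute $O_*(\theta\ell^{-3/2})$ to $c$ in $L^1L^\infty$. Consequently,
\begin{equation}\label{c}
c=1+\theta\sum_j\tau_j\varphi+e,\qquad\|\partial^\gamma e\|_{L^1L^\infty}=O_*(\theta^2).
\end{equation}

\emph{Step 3. The central ray.} Consider the ray
$$\dot x=c\,\xi/|\xi|,\qquad\dot\xi=-|\xi|\nabla c,\qquad x(0)=0,\quad\xi(0)=\omega_- .$$
Both $\xi$ and $\dot x$ equal $e_1+O_*(\theta)$. Suppose that $|x(t_j)-\Gamma(t_j)|\le W^{-1/2}$. In the integrals below, replacing $x(t)$ by $x(t_j)+(t-t_j)e_1$ in $\theta\tau_j\varphi$ costs $O_*(\theta^2)\int|t|\la t\ra^{-3}dt$. By \eqref{c} and the choice of $X$, it follows that
\begin{equation}\label{kick}
\int_{I_j}\nabla c\,dt=(-1)^j\theta e_2+O_*(\theta^2),\qquad\int_{I_j}\nabla^2c\,dt=O_*(\theta^2)
\end{equation}
along the ray. Put $P(t)=-\int_0^t|\xi|\nabla^2c\,d\tau$. If \eqref{kick} holds for all $j<i$, then for $t\le t_i$ we have
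\begin{equation}\label{ray}
|\xi-\dot\Gamma|+|P|=O_*\bigl(\theta^2+\theta\la t-t_j\ra^{-2}\bigr),\qquad t\in I_j .
\end{equation}
Integration gives $x(t_i)-\Gamma(t_i)=O_*(W^{-1})$, which is smaller than $W^{-1/2}$ if $p$ is large. By induction, \eqref{kick} and \eqref{ray} hold throughout.

The first components of the unit vectors $\xi/|\xi|$ and $\dot\Gamma$ differ by $O_*(\theta)|\xi-\dot\Gamma|$. Since $\|c-1\|_{L^1L^\infty}=O_*(\theta)$, we obtain
\begin{equation}\label{close}
x-\Gamma=O_*(W^{-1}),\qquad x_1-\Gamma_1=O_*(\theta).
\end{equation}

\emph{Step 4. The phase.} The linearized ray equations have the form
$$\dot{\mathsf x}=M_1\mathsf x+M_2\mathsf p,\qquad\dot{\mathsf p}=\dot P\mathsf x+M_3\mathsf p,$$
where $M_2=O(1)$ and $\int(|M_1|+|M_3|)\,dt=O_*(\theta)$. In terms of $\mathsf q=T(\mathsf p-P\mathsf x)$ they read
\begin{align*}
\dot{\mathsf x}&=(M_1+M_2P)\mathsf x+T^{-1}M_2\mathsf q,\\
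\dot{\mathsf q}&=(M_3-PM_2)\mathsf q+T(M_3P-PM_1-PM_2P)\mathsf x .
\end{align*}
The coefficient $T^{-1}M_2$ has bounded $L^1$ norm. By \eqref{ray}, the other three have $L^1$ norm $O_*(W^{-1})=o(1)$. So the propagator of this system is bounded. If $\mathsf p(0)=0$, then $\mathsf x(t)=(I+o(1))\mathsf x(0)$.

The derivatives of $c$ are bounded and $T$ is a power of $N$. By variation of constants, the ray flow is therefore tempered within a distance $N^{-C}$ of the central ray. For the rays with $\xi(0)=\omega_-$, the map $x_0\mapsto x(t,x_0)$ has Jacobian matrix $I+o(1)$ on a ball of radius $N^{-C}$. The eikonal equation with $\Theta(0,x)=x\cdot\omega_-$ thus has a solution of the kind required in Lemma \ref{amp}.

Let $A$ solve \eqref{transport} with $B=M=0$ and $A=1$ at $t=0$. Then $\varrho=c^{-2}A^2\partial_t\Theta$ satisfies
$$\partial_t\varrho+\operatorname{div}(\varrho\dot x)=-2\varrho\,\partial_tc/c .$$
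Hence $A\approx1$ along the central ray.

\emph{Step 5. Amplification.} Replace $v$ by $Wv(t/W,x/W)$, which solves the same equation. Dilate the rays, $\Theta$, $\Gamma$, $t_j$, $I_j$ and $T$ accordingly, keeping the notation. The data of $v$ are now $O(N\theta^{1/2}W^{1+n/2})=o(1)$ in each Sobolev space. The intervals $I_j$ have length about $N^{10}\theta^{-2}$. Each derivative of $c-1$ is $O_*(\theta W^{1+n/2})=o(1)$ in $L^1L^2\cap L^1L^\infty$. Finally, \eqref{close} becomes
\begin{equation}\label{close2}
|x_1-\Gamma_1|+\theta|x-\Gamma|=O_*(\theta W)=o(1).
\end{equation}

Write $\xi=(\xi_1,\xi')$. Fix a nonzero bump function $\beta\ge0$ supported very near $e_1+e_2$, and define the beam
$$Y(t,x)=\theta^{3-n}\int\cos(t|\xi|-x\cdot\xi)\,\xi_1^{-1}\beta(\xi_1,\xi'/\theta)\,d\xi .$$
Its Sobolev norms are $O(\theta^{(5-n)/2})$. They are bounded because $n\le5$. By \eqref{disp}, $Y$ is $O(\theta^2\la\theta^2t\ra^{-3/2})$, and this remains true after applying $\partial_1$ and $\theta^{-1}\nabla_{x'}$. The integral of $\partial_1Y$ along the broken line $x=t\omega_\pm$, $\pm t>0$, is
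\begin{equation}\label{gain}
\theta^{3-n}\int\Bigl(\frac1{|\xi|-\xi\cdot\omega_+}-\frac1{|\xi|-\xi\cdot\omega_-}\Bigr)\beta(\xi_1,\xi'/\theta)\,d\xi .
\end{equation}
The two denominators are close to $\theta^2/8$ and $9\theta^2/8$. So \eqref{gain} is at least $2c_0$, for some $c_0>0$ independent of $N$.

Let $b$ solve $\Box_cb=0$ with the same data as $b^0=N^{-2/3}\sum_j\tau_jY$. Distinct beams have inner products $O(N^{-15})$, so these data are $O(N^{-1/6})$ in each Sobolev space. The energies of $b$ are bounded. Hence the derivatives of $\Box(b-b^0)=(c^2-1)\Delta b$ are $o(1)$ in $L^1L^1$, and $(b-b^0)'$ is $o(1)$ in $L^1L^\infty$. It follows that $\|\partial_1b\|_{L^1L^\infty}\lesssim G$.

Put $\Psi(t)=\int_0^t\partial_1b(\tau,x(\tau))\,d\tau$. Outside $I_j$, the integral of $\|\partial_1\tau_jY\|_\infty$ is $O(N^{-5})$. On $I_j$, \eqref{close2} allows us to replace $x$ by $\Gamma$ with an error $o(1)$. By \eqref{gain},
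$$\Psi(T)\ge N^{-2/3}\cdot N\bigl(2c_0-o(1)\bigr)-o(1)\ge c_0G .$$
With $B=\partial_1b$ and $M=0$, Step 4 shows that $Z(t,\tau)\approx e^{\Psi(t)-\Psi(\tau)}$. Lemma \ref{amp} now provides small data for $z$ such that \eqref{sysA}, with zero data for $y$, has no global smooth solution. \qed

\begin{thebibliography}{99}

\bibitem{AP} A. Aleksandrov and V. Peller, \emph{Operator Lipschitz functions}, Russian Math. Surveys 71 (2016).

\bibitem{GLY} M. Gao, J. Li and H. Yin, \emph{Long time smooth solutions of 3D cubic quasilinear wave systems with small weakly decaying initial data}, arXiv:2604.17683.

\bibitem{Ha} N. Hayashi, \emph{Global existence of small solutions to quadratic nonlinear wave equations in an exterior domain}, J. Funct. Anal. 131 (1995).

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem{IT} M. Ifrim and D. Tataru, \emph{Global solutions for cubic quasilinear Schr\"odinger flows in two and higher dimensions}, arXiv:2404.09970.

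\bibitem{KSS1} M. Keel, H. Smith and C. D. Sogge, \emph{Global existence for a quasilinear wave equation outside of star-shaped domains}, J. Funct. Anal. 189 (2002).

\bibitem{KSS2} M. Keel, H. Smith and C. D. Sogge, \emph{Almost global existence for some semilinear wave equations}, J. Anal. Math. 87 (2002).

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).

\bibitem{K} S. Klainerman, \emph{Uniform decay estimates and the Lorentz invariance of the classical wave equation}, Comm. Pure Appl. Math. 38 (1985).

\bibitem{KP} S. Klainerman and G. Ponce, \emph{Global, small amplitude solutions to nonlinear evolution equations}, Comm. Pure Appl. Math. 36 (1983).

\bibitem{KS} J. Krieger and J. Sterbenz, \emph{Global regularity for the Yang--Mills equations on high dimensional Minkowski space}, Mem. Amer. Math. Soc. 223 (2013).

\bibitem{L} H. Lindblad, \emph{Counterexamples to local existence for semi-linear wave equations}, Amer. J. Math. 118 (1996).

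\bibitem{MSj} R. Melrose and J. Sj\"ostrand, \emph{Singularities of boundary value problems I, II}, Comm. Pure Appl. Math. 31 (1978) and 35 (1982).

\bibitem{M} J. Metcalfe, \emph{Global existence for semilinear wave equations exterior to nontrapping obstacles}, arXiv:math/0210246.

\bibitem{MS1} J. Metcalfe and C. D. Sogge, \emph{Global existence for Dirichlet-wave equations with quadratic nonlinearities in high dimensions}, Math. Ann. 336 (2006).

\bibitem{MS2} J. Metcalfe and C. D. Sogge, \emph{Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods}, SIAM J. Math. Anal. 38 (2006).

\bibitem{MST} J. Metcalfe, J. Sterbenz and D. Tataru, \emph{Local energy decay for scalar fields on time dependent non-trapping backgrounds}, Amer. J. Math. 142 (2020).

\bibitem{RT} I. Rodnianski and T. Tao, \emph{Global regularity for the Maxwell--Klein--Gordon equation with small critical Sobolev norm in high dimensions}, Comm. Math. Phys. 251 (2004).

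\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985).

\bibitem{ST} Y. Shibata and Y. Tsutsumi, \emph{On a global existence theorem of small amplitude solutions for nonlinear wave equations in an exterior domain}, Math. Z. 191 (1986).

\bibitem{St} J. Sterbenz, \emph{Global regularity for general non-linear wave equations I. $(6+1)$ and higher dimensions}, arXiv:math/0402193.

\bibitem{T} D. Tataru, \emph{On the equation $\Box u=|\nabla u|^2$ in $5+1$ dimensions}, Math. Res. Lett. 6 (1999).

\end{thebibliography}

\end{document}
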